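# Interacting Crumpled Manifolds in High Dimension: the Correction-to-Scaling Exponent for All ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Gaussian manifold of internal dimension $D$ and roughness exponent $\nu$, repelled by a point in $\mathbb R^d$. In the crumpled limit $\nu\to0$ at fixed $\varepsilon=D-\nu d$, we prove that the effective coupling reaches a finite fixed point with correction-to-scaling exponent
$$\omega=\nu\Big[\frac{2\sqrt\varepsilon}{\sqrt D+\sqrt\varepsilon}+o(1)\Big].$$
This holds for every $0<\varepsilon<D$, and needs neither an expansion in the coupling nor an ansatz for a scaling function. The main tool is a Ward identity combining translations with local rotations.

## 1. Introduction

A tethered membrane is an elastic network of fixed connectivity [1]. Its self-avoidance is hard to treat, because the free membrane grows only logarithmically with its internal size and the upper critical dimension is infinite. The same difficulty appears when the membrane avoids just one point [2]:
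$$\mathcal H[r]=\frac12\int_x r\cdot(-\nabla^2)^{D/2+\nu}\,r+g_0\int_x\delta^d(r(x)).\tag1$$
Gradient elasticity corresponds to $\nu=(2-D)/2$. The coupling has dimension $\varepsilon=D-\nu d$. The effective coupling $g$, as a function of the dimensionless bare coupling $z$, should approach a fixed point $g^*$ as $z^{-\omega/\varepsilon}$.

The model is perturbatively renormalizable [3], and $\omega$ has been computed to two loops [4]. Pinnow and Wiese summed the perturbation series at $D=2$ and expanded the result to order $(2-D)^4$ [4–6]. To extract $\omega$ they had to guess a scaling function, and they left the determination of $\omega$ open.

Rigorous constructions of the fixed point exist for small $\varepsilon$, in a hierarchical model [7] and for fractional elasticity [8]. In the latter, Mitter and Scoppola keep $D$ an integer and take $\nu$ small and $d$ large. The same large-$d$ limit is used for the instanton of self-avoiding manifolds [9].

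We work in this setting, on a torus of any integer dimension $D\ge1$, without assuming that $\varepsilon$ is small.

**Theorem.** *Let $\nu\to0$ and $d\to\infty$, with $\varepsilon$ tending to a limit in $(0,D)$. Put*
$$\theta=\frac{2\sqrt\varepsilon}{\sqrt D+\sqrt\varepsilon}.\tag2$$
*For every $\gamma>0$ and all sufficiently small $\nu$, there are $c_\nu,C_\nu>0$ such that*
$$c_\nu\,z^{-\nu(\theta+\gamma)/\varepsilon}\le z\,g'(z)\le C_\nu\,z^{-\nu(\theta-\gamma)/\varepsilon}\qquad(z\ge1).\tag3$$
*Hence $g^*$ is finite, and $g^*-g(z)$ obeys bounds of the same form.*

In this sense $\omega/\nu\to\theta$. The strong-coupling limit is taken before the limit $\nu\to0$.

The following picture guides the proof. Write
$$\bar d=\nu d,\qquad \rho_\pm=\frac{\sqrt D\pm\sqrt\varepsilon}{\sqrt2},\qquad \kappa=\frac{\bar d}{2\rho_+^2}=1-\theta .$$
Suppose a piece of internal size $e^{-t}$ lies at distance $\rho e^{-\nu t}$ from the impurity. Per unit of $\nu t$, rescaling increases $\rho$ by $\rho$, and the transverse directions increase it by $\bar d/2\rho$. The best sub-piece approaches at speed $\sqrt{2D}$. These rates balance at $\rho=\rho_\pm$, so a piece that barely misses the impurity stays at $\rho_+$. Its direction diffuses and decorrelates at rate $\kappa$. Translation invariance turns this rate into $\omega/\nu=1-\kappa$.

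Several ingredients have precedents. Translation invariance was used to fix persistence exponents by Molchan [10] and Mönch [11]. Slowly varying rotations are familiar from spin-wave bounds [12], and decorrelation inequalities from persistence problems [13]. Our covering lemma is related to the absence of holes in the range of the vector free field [14].

## 2. Effective coupling

We use the finite-range decomposition of [8]. Let $\phi\ge0$ be smooth, radial and supported in $|x|<1/2$, with $\int\phi^2=1$. Put $\phi_s(x)=e^{Ds/2}\phi(e^sx)$. On a torus $\mathbb T$ of side $L\ge10$, let $W$ be $\mathbb R^d$-valued white noise and define
$$r_t(x)=r_0(x)+\nu\int_0^t\!\!\int e^{-\nu s}\phi_s(x-u)\,W(ds,du),\qquad r=r_\infty .$$
Here $r_0$ is an independent smooth Gaussian field with $r_0(0)=0$. Its modes $k\ne0$ have spectral density $\nu^2\int_{-\infty}^0e^{-(D+2\nu)s}\hat\phi(e^{-s}k)^2ds$.

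The spectral density of $r$ is then $\nu^2|k|^{-D-2\nu}$, times a constant bounded above and below. So $r$ is the free manifold of (1), up to normalization and a global translation. The rescaling $(x,r)\to(e^tx,e^{\nu t}r)$ only replaces $L$ by $e^tL$.

Let $\mathcal F_t$ be generated by $r_0$ and the noise up to $t$. The remainder $r-r_t$ has variance $\sigma_t^2=\frac\nu2e^{-2\nu t}$ per component, and is independent on sets at distance at least $e^{-t}$.

Scales $t$ will be integers. We fix a small $\gamma>0$ and then take $\nu$ small. Constants $c,C$ do not depend on $\nu$, $d$, $L$ or the scale. They may depend on $\gamma$, except in the combination $C\gamma$.

For $\varepsilon>0$ the occupation density $\mathcal L(U,y)=\int_U\delta^d(r(x)-y)\,dx$ exists and is continuous in $y$ [15]. Integrating over the impurity position $y$ accounts for the zero mode. Up to constant factors, the coupling of [5] is therefore
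$$g(z)=\mathbb E\int dy\,\big(1-e^{-z\mathcal L(\mathbb T,y)}\big),\qquad g'(z)=\int_{\mathbb T}dx\,\big\langle e^{-z\mathcal L(\mathbb T,y)}\big\rangle_x .$$
The *pinned* average $\langle\cdot\rangle_x$ is the Gaussian expectation with $y=r(x)$.

Define
$$a_t(x)=e^{\nu t}(r_t(x)-y),\qquad M_t(U)=e^{Dt}\!\int_Ue^{-|a_t|^2/\nu}dx,\qquad z_t=(\pi\nu)^{d/2}e^{\varepsilon t}.$$
Then $M_t=z_t\,\mathbb E[\mathcal L|\mathcal F_t]$. For $\mathcal F_t$-measurable $\Phi(x,y)$,
$$\mathbb E\int dy\;e^{Dt}\!\int_Udx\,e^{-|a_t(x)|^2/\nu}\,\Phi=z_t\int_Udx\,\langle\Phi\rangle_x .\tag4$$

**Lemma 1.** *Let $X=z_t\mathcal L(U,y)$ and $M=M_t(U)$. For some constant $c_0\in(0,1]$,*
$$\mathbb E[X^2|\mathcal F_t]\le M^2+CM,\qquad \mathbb E[e^{-X}|\mathcal F_t]\le e^{-c_0M}.$$

*Proof.* Pairs with $|x-x'|\ge e^{-t}$ contribute at most $M^2$ to the second moment. For a closer pair, condition on $r(x)$ and on all scales coarser than $|x-x'|$. The density of $r(x')$ is then at most $(\pi\nu)^{-d/2}|x-x'|^{-\nu d}$, whose integral over $x'$ is at most $C/z_t$. This proves the first bound.

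If $U$ has diameter at most $e^{-t}$, the term $M^2$ is absent. Using $e^{-X}\le1-uX+u^2X^2/2$ with small constant $u$ then gives $\mathbb E[e^{-X}|\mathcal F_t]\le e^{-cM}$. In general, tile by cubes of this size, and colour them with a bounded number of colours so that cubes of one colour are independent. Keep the colour carrying the largest part of $M$. ∎

Jensen's inequality gives $\mathbb E[e^{-X}|\mathcal F_t]\ge e^{-M}$. Applied with the weight $X$, it also gives $\mathbb E[Xe^{-X}|\mathcal F_t]\ge Me^{-M-C}$. With (4),
$$g(z_t)\le\mathbb E\!\int dy\,(1-e^{-M_t(\mathbb T)}),\qquad g'(z_t)\ge c\int_{\mathbb T}dx\,\langle e^{-M_t(\mathbb T)}\rangle_x .\tag5$$

In the pinned ensemble, Lemma 1 and Jensen's inequality still apply to $U\setminus B(x,e^{-t})$, conditionally on $\mathcal F_t$ and $r(x)$. Removing this ball changes $M_t$ by at most $C$.

We also need to measure the local size of the noise. Put $m=D+1$ and, at a given point $x$,
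$$[f]_j=\max_{1\le i\le m}e^{-ij}\sup_{B(x,e^{-j})}|\nabla^if|,$$
using Euclidean or operator norms. Note that $[f]_{j'}\le e^{j-j'}[f]_j$ for $j'\ge j$.

Rescale the noise on $[j,j+1]\times B(x,e^{-j})$ to the unit cylinder, and let $N_j$ be its norm in the dual of the Sobolev space $H^m$. Put $N_{-1}=[r_0]_0/\nu$. For fixed $x$ the $N_j$ are independent. The embedding $H^m\subset L^2$ is Hilbert–Schmidt, and the derivatives of $r_0$ have variance $O(\nu^2)$. Gaussian concentration therefore gives
$$\mathbb P(N_j>C\sqrt d+\lambda)\le e^{-c\lambda^2}.\tag6$$

For a smooth matrix field $A$, define
$$I_j[A](x')=\nu\int_j^{j+1}\!\!\!\int e^{-\nu s}\phi_s(x'-u)A(u)\,W(ds,du),\qquad \mathcal C_j[A]=I_j[A]-A\,I_j[1].$$
For $x'\in B(x,e^{-j-1})$ the kernel is supported in $B(x,e^{-j})$. Bounding its $H^m$ norm gives, on the smaller ball,
$$|I_j[1]|+[I_j[1]]_{j+1}\le C\nu e^{-\nu j}N_j,\qquad |\mathcal C_j|+[\mathcal C_j]_{j+1}\le C\nu e^{-\nu j}N_j[A]_j .\tag7$$
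Summing over scales,
$$[a_t]_t\le C\nu\sum_{j<t}e^{-(t-j)/2}N_j .\tag8$$

## 3. Ward identity

The interaction is invariant under rotations of $r(x)-y$ that depend on $x$. We use them to make a translation radial, scale by scale. Put
$$T=\lceil\nu^{-0.9}\rceil,\quad b=\nu T,\quad h=b^3,\quad t_k=kT,\quad n=KT,\quad \alpha_k=a_{t_k}.$$
Fix $y$. Starting from $\xi_0=-y$ and $A_{-1}=0$, define fields on $\mathbb T$ by
$$\zeta_k=\xi_k-A_{k-1}(r_{t_k}-y),\qquad A_k=A_{k-1}+e^{\nu t_k}\frac{\zeta_k\alpha_k^{\top}-\alpha_k\zeta_k^{\top}}{h+|\alpha_k|^2},$$
$$\xi_{k+1}=\xi_k+\sum_{t_k\le j<t_{k+1}}I_j[A_k].$$
The matrices $A_k$ are antisymmetric and $\mathcal F_{t_k}$-measurable. Substitution gives
$$\zeta_{k+1}=\Pi_k\zeta_k+\sum_{t_k\le j<t_{k+1}}\mathcal C_j[A_k],\qquad \Pi_k=\frac{h+\alpha_k\alpha_k^\top}{h+|\alpha_k|^2}.\tag9$$
The operator $\Pi_k$ is a contraction, within $h/|\alpha_k|^2$ of the projection on $\alpha_k$.

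**Lemma 2.** *Let $V\ge0$ be smooth and exponentially decaying. Put $F=\exp\big(-e^{Dn}\int_UV(|a_n|^2)\,dx\big)$ and $\psi(u)=-e^{u/\nu}V'(u)$. Then*
$$d\;\mathbb E\!\int dy\,(1-F)=2e^{\nu n}z_n\int_Udx\,\big\langle F\,\psi(|a_n|^2)\;a_n\cdot\zeta_K\big\rangle_x .\tag{10}$$

*Proof.* Let $F'[\xi]$ be the derivative of $F$ under $r_n\to r_n+\lambda\xi$. Given $\mathcal F_{t_k}$, replacing $W$ by $e^{\lambda A_k(u)}W$ on the scales $[t_k,t_{k+1}]$ preserves its law. Differentiating at $\lambda=0$ gives $\mathbb E F'[\xi_{k+1}-\xi_k]=0$. This is legitimate because all fields are polynomially bounded in $|y|$ and in Gaussian norms.

Hence $\mathbb E F'[\xi_K]=\mathbb E F'[\xi_0]=\mathbb E\,y\cdot\nabla_yF$. Integrating over $y$ gives the left side of (10). By antisymmetry, $a_n\cdot\xi_K=a_n\cdot\zeta_K$, so (4) gives the right side. ∎

Next we control the commutators in (9). At a point $x$, put
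$$Y_k=[\zeta_k]_{t_k}+e^{-\nu t_k}[A_{k-1}]_{t_k},\qquad Z_k=|\zeta_k|+Y_k,\qquad \bar N_k=\max_{j<t_{k+1}}N_je^{-(t_k-j)_+/4}.$$
Call step $k$ *smooth* if $\bar N_k\le\nu^{-0.6}$, and *rough* otherwise.

**Lemma 3.** *We have*
$$|\zeta_{k+1}-\Pi_k\zeta_k|+Y_{k+1}\le R_kZ_k,\tag{11}$$
*where $R_k\le b^2$ on smooth steps and $1+2R_k\le(\bar N_k/\nu)^C$ on rough steps.*

*Proof.* By (8), $[\alpha_k]_{t_k}\le C\nu\bar N_k$. The $i$-th derivatives of $\alpha/(h+|\alpha|^2)$ and of $\Pi(\alpha)$ are at most $Ch^{-(i+1)/2}$, uniformly in $d$. Put $J=h^{-1/2}(1+\nu\bar N_k/\sqrt h)^m$. The chain and product rules give
$$e^{-\nu t_k}[A_k]_{t_k}+[\Pi_k\zeta_k]_{t_k}\le CJZ_k .$$
By (7), the $j$-th commutator and its seminorm $[\cdot]_{j+1}$ are at most $C\nu\bar N_ke^{t_k-j}JZ_k$. Summing over $j$ and passing to the scale $t_{k+1}$ yields (11), with $R_k=C(\nu\bar N_k+Te^{-T})J$. On a smooth step this is $O(\nu^{0.25})$, which is below $b^2\simeq\nu^{0.2}$. ∎

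A large $N_j$ makes at most $C\ln(N_j/\nu)$ steps rough. Define
$$\mathcal S=C\sum_{j<n}\mathbf 1_{N_j>\nu^{-0.6}}\ln^2(N_j/\nu).$$
Then there are at most $\mathcal S$ rough steps, and $\sum_k\ln(1+2R_k)\le2b\nu n+\mathcal S$.

Put $q=\nu^{-1.1}$ and $\Xi=(1+|y|)(1+|a_n|)e^{2\mathcal S+1}$. By (6) and independence, $\mathbb E e^{4q\mathcal S}\le(1+e^{-c\nu^{-1.2}})^{n+1}$. In the pinned ensemble it follows that
$$|a_n||\zeta_K|\le\Xi\,e^{2b\nu n},\qquad \langle\Xi^q\rangle_x^{1/q}\le\nu^{-C}e^{\nu^2n}.\tag{12}$$
For $|x|>1$ the last bound acquires a factor depending on $L$.

In the same ensemble, the values $\alpha_k(x)$ form a stationary Gaussian chain running from fine to coarse scales:
$$\alpha_k=e^{-b}\alpha_{k+1}-\eta_k .$$
The noise $\eta_k$ is independent of the finer scales and has variance $\frac\nu2(1-e^{-2b})$ per component.

Let $\chi_k$ be the squared norm of the part of $\eta_k$ orthogonal to $\alpha_{k+1}$. The $\chi_k$ are independent multiples of chi-square variables with $d-1$ degrees of freedom, with mean $\bar d\,b(1+o(1))$. The angle $\varphi_k$ between $\alpha_k$ and $\alpha_{k+1}$ satisfies
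$$\sin^2\varphi_k=\chi_k/|\alpha_k|^2 .\tag{13}$$

## 4. Upper bound on ω

Let $\mathcal G$ be the event that $\sum_{k<K}|\alpha_k|^2\le(\rho_+^2+\gamma)K$ and that $\chi_k<(1-\gamma)\bar d\,b$ for at most $\gamma K$ indices. We first show
$$\langle\mathbf 1_{\mathcal G^c}\rangle_x\le C_\nu e^{-(\varepsilon+c)n}.\tag{14}$$
The second condition fails with probability at most $2^Ke^{-cdK}$, and $dK=\bar d\,n/b\gg n$.

For the first, put $s=1-e^{-2b}$ and take $0<\mu<1/2$. Each component of the chain satisfies
$$\mathbb E\big[e^{\mu\alpha_k^2/\nu}\,\big|\,\alpha_{k+1}\big]=(1-\mu s)^{-1/2}e^{\mu'\alpha_{k+1}^2/\nu},\qquad \mu'=\frac{\mu(1-s)}{1-\mu s}.$$
Here $\mu-\mu'=2b\mu(1-\mu)+O(b^2)$. Iterating and using Markov's inequality, the mean of $|\alpha_k|^2$ exceeds $u$ with probability at most
$$C^d\exp\big(-n[2\mu(1-\mu)u-\bar d\mu+O(b)]\big).$$
The best $\mu$ gives the rate $(2u-\bar d)^2/8u$. This is increasing for $u>\bar d/2$ and equals $\varepsilon$ at $u=\rho_+^2$. So (14) holds.

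We now bound $\zeta_K$ on $\mathcal G$. Put
$$u_k=-\ln\max\big(|\Pi_k\zeta_k|/Z_k,\tfrac12\big)\in[0,\ln2].$$
By (11), $\ln(Z_{k+1}/Z_k)\le-u_k+\ln(1+2R_k)$.

Call $k\le K-2$ *good* if step $k$ is smooth and $\chi_k,\chi_{k+1}\ge(1-\gamma)\bar d\,b$. Since $|\alpha_k|^2\ge\chi_k$, both $\Pi_k$ and $\Pi_{k+1}$ are then within $Cb^2$ of projections. There are two cases.

- Either $u_k=\ln2$.
- Or $\zeta_{k+1}$ is within an angle $Cb^2$ of $\pm\alpha_k$. Then $u_{k+1}\ge G_k-Cb^2$, where $G_k=\min(\frac14,\frac12\sin^2\varphi_k)$.

Charge a good $k$ to $u_k$ in the first case and to $u_{k+1}$ in the second. A term charged twice equals $\ln2>\frac12$. Hence
$$\sum_ku_k\ge\sum_{k\text{ good}}(G_k-Cb^2).$$
By (13) and convexity of $1/u$, every good $k$ has
$$G_k\ge\tfrac12(1-\gamma)\,\bar d\,b\,\big(2\rho_+^{-2}-|\alpha_k|^2\rho_+^{-4}\big).$$
The right side never exceeds $Cb$, and at most $\mathcal S+2\gamma K+1$ indices are not good. Summing over $k$ gives, on $\mathcal G$,
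$$|a_n||\zeta_K|\le\Xi\,e^{-(\kappa-C\gamma)\nu n}.\tag{15}$$

Apply Lemma 2 with $U=\mathbb T$ and $V(u)=e^{-u/\nu}$, so that $F=e^{-M_n}$. By (5), the left side of (10) is at least $d\,g(z_0)>0$. Hölder's inequality with (12), (14) and (15) gives
$$c_\nu e^{-(\varepsilon+\nu)n}\le e^{C\gamma\nu n}\Big[e^{-\kappa\nu n}\langle F\rangle^{1-1/q}+e^{-(\varepsilon+c)(1-1/q)n}\Big].$$
For small $\nu$ the last term is negligible as $n\to\infty$, and $\varepsilon/q=o(\nu)$. Therefore
$$\langle F\rangle\ge c_\nu e^{-[\varepsilon+\nu(\theta+C\gamma)]n}.$$
With (5) and the monotonicity of $g'$, this proves the first inequality in (3).

## 5. Decoupling and covering

The other inequality needs the sign of $a_n\cdot\zeta_K$, which rare events can reverse. We shall control it over a long but finite range of scales, and then join such ranges. Three lemmas prepare this.

Put $\Gamma=\lceil\nu^{-1.01}\rceil$ and $p=1+\nu^2$. From now on $U$ is a ball centred at $0$ with radius in $[\frac14,\frac12]$, and $M_n=M_n(U)$. Around the pinned point $x$, define the annulus weights
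$$w(t,t')=\exp\big[-z_{t'}\mathcal L(\{e^{-t'}\le|x'-x|\le e^{-t}\},\,r(x))\big].$$
Their means do not depend on $x$.

**Lemma 4 (volume).** *Suppose the events $\mathcal O(y)\in\mathcal F_n$ have probability at most $P$ for every $y$. Then*
$$\mathbb E\!\int\!dy\,\min(1,M_n)\mathbf 1_{\mathcal O}\le e^{C\Gamma}\sqrt P,\qquad \int_U\!dx\,\langle e^{-c_0M_n/2}\mathbf 1_{\mathcal O}\rangle_x\le e^{C\Gamma-\varepsilon n}\sqrt P .$$
*Moreover, $\langle w(t,t')\rangle\le e^{C\Gamma-\varepsilon(t'-t)}$.*

*Proof.* Apply (6) and (7) on nets of $Ce^{Dj}$ points. The $L^{4d}$ norm of $\sup_U|r_n|$ is at most
$$C\nu\sum_je^{-\nu j}\sqrt{d+j}\le C\nu^{-1/2}.$$
If $\sup_U|r_n|\le|y|/2$ and $|y|^2\ge4D$, then $M_n\le e^{-|y|^2/4\nu}$, since $e^{2\nu n}\ge1+2\nu n$. For $|y|^2\ge4D$ we thus have
$$\mathbb E\min(1,M_n)\le(C\nu^{-1/2}/|y|)^{4d}+e^{-|y|^2/4\nu}.$$
So $\int dy\,(\mathbb E\min(1,M_n))^{1/2}\le\nu^{-Cd}\le e^\Gamma$, and Cauchy–Schwarz gives the first claim.

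The second follows from (4) and $Me^{-c_0M/2}\le C\min(1,M)$. For the third, rescale to $t=0$. Lemma 1 gives $\langle w(0,n)\rangle\le C\langle e^{-c_0M_n}\rangle_x$ for every $x\in U$, and the second claim applies with $P=1$. ∎

**Lemma 5 (decoupling).** *Take intervals of scales separated by at least $\Gamma$. To each interval $[t,t']$ attach a function $f_i\in[0,1]$ of one of the following:*

- *the increments $r(x')-r(x)$ with $e^{-t'}\le|x'-x|\le e^{-t}$;*
- *the noise on $[t,t']\times B(x,e^{-t})$, together with $r_0$ if $t=0$.*

*Then $\mathbb E\prod_if_i\le\prod_i(\mathbb Ef_i)^{1/p}$.*

*Proof.* We use Theorem 1(i) of Chen, Dafnis and Paouris [16]. If the covariance of jointly Gaussian vectors is at most $p$ times its block-diagonal part, then $\mathbb E\prod f_i\le\prod(\mathbb Ef_i^p)^{1/p}$ for nonnegative functions of the blocks. It extends to our infinite-dimensional blocks by approximation.

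It suffices to show that blocks separated by $s\ge\Gamma$ have correlation at most $Ce^{-\nu s/2}$, because these bounds sum to less than $\nu^2$. We may treat one component at a time. Let $X$ be a linear variable of a block ending at $t$, and $X'$ one of a block starting at $t+s$. Split $X'$ at the scale $\bar t=t+\lceil s/2\rceil$.

The fine part of $X'$ involves only noise within $e^{-\bar t}$ of $x$. There $X$ coincides with $\lambda r(x)$, where $\lambda$ is the coefficient of $r(x)$ in $X$, and $\lambda=0$ for a noise block. Beyond scale $t$, the noise entering $r(x)$ enters no other term of $X$. Hence $\|X\|_2\ge|\lambda|\sigma_t$. The fine part thus contributes at most $\sigma_{\bar t}/\sigma_t\le e^{-\nu s/2}$ to the correlation.

The coarse part vanishes for a noise block. Otherwise $X'=v(r)$, where $v$ is a signed measure of total mass zero on $B(x,e^{-t-s})$. For smooth $f$, let $\tilde f$ be $f-f(x)$ smoothly cut off outside this ball. Cauchy–Schwarz in Fourier space gives
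$$|v(f)|\le C\nu^{-1}\|X'\|_2\,\big\|(-\nabla^2)^{D/4+\nu/2}\tilde f\big\|_{L^2}\le C\nu^{-1}\|X'\|_2\,e^{\nu(t+s)-s/2}[f]_{\bar t}.$$
Take for $f$ a component of $r_{\bar t}$. By (8) for one component, $\mathbb E[f]_{\bar t}^2\le C\nu^2e^{-2\nu\bar t}$. So the coarse part has norm at most $Ce^{-(1-\nu)s/2}\|X'\|_2$. ∎

**Lemma 6 (covering).** *Let $\rho_-<\rho<\rho'<\rho_+$. There is $C_1$ such that, for each $y$, the following holds outside an event of probability $\exp(-\nu^{-1.5})$. For all $t\le t'\le2\nu^{-2.05}$ with $\min_U|a_t|\le\rho$:*

1. *$\min_U|a_{t'}|\le\rho'$, and $a_{t'}$ varies by at most $\nu$ over distances $\nu^2e^{-t'}$ in $U$;*
2. *$M_{t'}\ge\nu^{-2}$ if $t'\ge t+C_1/\nu$.*

*Proof.* By (6), (7) and a union bound over nets, $\sup_U|\nabla a_t|\le e^t/\nu$ for all these $t$, except with probability $e^{-c\nu^{-4}}$. Hence a point with $|a_t|\le\rho$ supplies a ball $\mathcal B\subset U$ of radius $\nu^2e^{-t}/2$ on which $a_t$ is within $\nu$ of its value $a$ at that point.

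Fix a small $\beta>0$. We advance by $\tau$ scales, with $\beta\le\nu\tau\le3\beta$, conditionally on $\mathcal F_t$.

The first $\tau_1=\lceil6\ln(1/\nu)\rceil$ scales move $a$ by $o(1)$ throughout $\mathcal B$, except with probability $e^{-c\nu^{-1.8}}$. This follows from (7), with $N_j\le\nu^{-0.9}$ on polynomially many net points.

Choose $\lceil\nu^{-2}\rceil$ sub-balls of $\mathcal B$, of radius and mutual distance at least $e^{-t-\tau_1}$. Their later increments are independent. Put $\tau_2=\lfloor\beta^2/\nu\rfloor$. In each sub-ball choose $ce^{D\tau_2}$ *cells*, which are balls of radius $e^{-t-\tau_1-\tau_2}$ separated by at least that distance.

In a cell, maximize the component of $e^{\nu t}(r_{t+\tau}-r_{t+\tau_1})$ along $-a$, using any direction if $a=0$. By Acosta's theorem [17], the scalar field $\int_0^\tau\!\int\phi_s(x-u)\,W(ds,du)$ has expected maximum $\sqrt{2D}\,\tau+O(\ln\tau)$ on a fixed ball.

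We apply this to the scales beyond $t+\tau_1+\tau_2$; the earlier $\tau_2$ scales contribute $o(1)$ on the cell. The weights $e^{-\nu(s-t)}$ lie in $[e^{-3\beta},1]$. The Sudakov–Fernique inequality and concentration then show that our maximum is $\sqrt{2D}\,\nu\tau+O(\beta^2)$, with probability tending to one.

The other $d-1$ components are independent of the maximizer. Their squared norm there is $\bar d\,\nu\tau+O(\beta^2)$ with probability tending to one. At the maximizer, therefore,
$$\begin{aligned}|a_{t+\tau}|^2&\le e^{2\nu\tau}\big[(\rho-\sqrt{2D}\,\nu\tau)^2+\bar d\,\nu\tau\big]+O(\beta^2)\\&=\rho^2+2\nu\tau(\rho-\rho_+)(\rho-\rho_-)+O(\beta^2)<\rho^2 ,\end{aligned}$$
provided $\beta$ is small enough.

By Markov's inequality, half of the cells of a sub-ball succeed with probability at least $\frac12$. By independence, some sub-ball does so except with probability $2^{-\nu^{-2}}$. This produces $e^{c/\nu}$ points with $|a_{t+\tau}|\le\rho$, separated by at least $e^{-t-\tau}$.

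For $\nu\tau<\beta$, use the centres of the sub-balls instead. One of them has $|a_{t+\tau}|\le\rho+C\beta\le\rho'$, with the same exceptional probability. If $\tau\le\tau_1$, the estimate for the first scales already suffices.

Iterating while keeping one point proves claim 1. For claim 2, keep $e^{c/\nu}$ descendants of each point during the last $C_1/\nu$ scales. Each final point contributes at least $c\nu^{2D}e^{-(\rho+\nu)^2/\nu}$ to $M_{t'}$, so a large $C_1$ suffices. Only $e^{C/\nu}$ applications are made, and a union bound finishes the proof. ∎

## 6. Lower bound on ω

Take $n=KT$ with $n\simeq\nu^{-2.05}$, and put $t_*=\lceil\nu^{-1.07}\rceil$ and $\rho=\rho_+-\gamma$. We shall repeatedly use
$$\Gamma\ll\nu n\ll t_*\ll\nu^{-1.1}.$$

**Choice of $U$.** Consider $\mathbb E\int dy\,(1-e^{-c_0M_n})$. It increases with the radius of $U$, and is at most $e^{C\Gamma}$ by Lemma 4. So across some shell of thickness $e^{-t_*}$ it increases by at most $e^{C\Gamma-t_*}$. Choose $U$ with this outer shell. By (4) and $e^{-u}-e^{-u-s}\ge se^{-u-s}$,
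$$\int_{\rm shell}dx\,\langle e^{-c_0M_n}\rangle_x\le e^{C\Gamma-\varepsilon n-t_*}.\tag{16}$$

**Choice of $F$.** Let $\vartheta(|a|^2)$ be smooth and nonincreasing, equal to $1$ for $|a|\le\rho_+-\gamma/2$ and to $0$ for $|a|\ge\rho_+-\gamma/4$. In Lemma 2 take
$$V(u)=c_0e^{-u/\nu}+\nu^{-2D-3}\vartheta(u).$$
Then $F\le e^{-c_0M_n}$ and $c_0/\nu\le\psi\le e^{C/\nu}$. By Lemma 4, the left side of (10) is at most $e^{C\Gamma}$.

Let $\mathcal G'$ be the pinned event that:

1. $N_j\le\nu^{-0.6}$ for all $j<n$;
2. $|\eta_k|\le\gamma\rho$ for all $k<K$;
3. $|\alpha_k|>\rho$ for all $k\le K$;
4. $\sum_{k<K}\chi_k\le(1+\gamma)\bar d\,bK$.

**Positivity on $\mathcal G'$.** Put $\lambda_k=\zeta_k\cdot\alpha_k/|\alpha_k|$. Since $\zeta_0=\alpha_0-r_0(x)$ and $|r_0(x)|\le\nu^{0.4}$, we have $\lambda_0\ge\rho/2$ and $Z_0\le2\lambda_0$.

Conditions 2 and 3 give $\cos\varphi_k>0$ and $\sin^2\varphi_k\le\gamma^2$. All steps are smooth. If $Z_k\le2\lambda_k$, then (11) gives
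$$\lambda_{k+1}\ge(\cos\varphi_k-Cb^2)\lambda_k,\qquad Z_{k+1}\le(1+Cb^2)\lambda_k\le2\lambda_{k+1}.$$
The induction therefore continues. With (13) and condition 4,
$$a_n\cdot\zeta_K\ge c\,e^{-(\kappa+C\gamma)\nu n}\qquad\text{on }\mathcal G'.\tag{17}$$

**Weight of the complement.** We claim that
$$\int_Udx\,\langle F\,\mathbf 1_{\mathcal G'^c}\rangle_x\le e^{C\Gamma-\varepsilon n-t_*}.\tag{18}$$

Condition 4 fails with probability at most $e^{-cn/b}$, which is negligible.

Suppose condition 3 fails. Apply Lemma 6 with $\rho'=\rho_+-3\gamma/4$. Outside its exceptional event, the $\vartheta$ term in $-\ln F$ is at least $\nu^{-2}$. By Lemma 4, this case contributes at most $e^{C\Gamma-\varepsilon n}\exp(-\nu^{-1.5}/2)$.

A failure of condition 1 or 2 at a given index is an event $\mathcal O$ of probability at most $\exp(-c\nu^{-1.1})$. It depends only on the noise near $x$ in a window $[t,t+T]$, or on $r_0$. Points of the shell are covered by (16). For other points, $B(x,e^{-t_*})\subset U$. Jensen's inequality and $z_{n-\Gamma}\le c_0z_n$ give
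$$\langle F\mathbf 1_{\mathcal O}\rangle_x\le\big\langle w(t_*,t-\Gamma)\;\mathbf 1_{\mathcal O}\;w(\max(t_*,t+T+\Gamma),\,n-\Gamma)\big\rangle_x ,$$
where factors with empty intervals are omitted. The remaining intervals have total length at least $n-t_*-C\Gamma$. By Lemmas 4 and 5, the right side is at most
$$\exp\big(C\Gamma-\varepsilon n+\varepsilon t_*-c\nu^{-1.1}\big).$$
Summing over the polynomially many indices proves (18).

**One range of scales.** Hölder's inequality, (12) and (18) bound the part of the integral in (10) coming from $\mathcal G'^c$ by $e^{-\varepsilon n-t_*/2}$. This is much smaller than $e^{-(\varepsilon+\nu)n}$. On $\mathcal G'$ we use (17). Adding back the weight (18), we obtain
$$\int_Udx\,\langle F\rangle_x\le e^{-[\varepsilon+\nu(\theta-C\gamma)]n}.\tag{19}$$

We transfer this bound to the annulus weight. Put $n'=n+\lceil C_1/\nu\rceil$, with $C_1$ from Lemma 6 for the radius $\rho_+-\gamma/4$. Pin at $x\in U$ and distinguish two events.

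- If $\min_U|a_n|\ge\rho_+-\gamma/4$, then $F=e^{-c_0M_n}$. Lemma 1 at scale $n$ bounds the conditional mean of $w(0,n')$ by $CF$.
- Otherwise, Lemma 1 at scale $n'$ bounds it by $Ce^{-c_0M_{n'}}$. By Lemma 6, $M_{n'}\ge\nu^{-2}$ outside an exceptional event. By Lemma 4, this case contributes at most $e^{C\Gamma-\varepsilon n}\exp(-\nu^{-1.5}/2)$ after integration over $x$.

Thus
$$\langle w(0,n')\rangle\le e^{-[\varepsilon+\nu(\theta-C\gamma)]n}.\tag{20}$$
No constant here depends on $L$. By rescaling, (20) holds for every $w(t,t+n')$.

**All scales.** For $z\ge z_{i(n'+\Gamma)}$, the weight $e^{-z\mathcal L}$ is at most a product of $i$ such annulus weights, separated by gaps $\Gamma$. Lemma 5 gives
$$g'(z)\le L^D\exp\big(-i\,[\varepsilon+\nu(\theta-C\gamma)]\,n/p\big).$$
Now $n/[p(n'+\Gamma)]=1-o(\nu)$ and $\ln z_t=\varepsilon t+\text{const}$. Renaming $\gamma$ gives the second inequality in (3). Integrating (3) gives the statement about $g^*-g(z)$, and the theorem is proved. ∎

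## 7. Observables

The density of the pinned manifold at the impurity is $\langle\mathcal L\rangle_\diamond=-g''/g'$ [5]. By (3), every limit point as $z\to\infty$ of its logarithmic average
$$\frac1{\ln z}\int_1^z z'\langle\mathcal L\rangle_\diamond\,\frac{dz'}{z'}=-\frac{\ln[g'(z)/g'(1)]}{\ln z}$$
equals
$$1+\frac{2\nu}{\sqrt\varepsilon\,(\sqrt D+\sqrt\varepsilon)}+o(\nu).$$

Reference [5] also proposes a universal ratio, under the additional assumption that the asymptotic form of $g$ may be differentiated. With that assumption, the theorem gives the first correction to its value $1/\sqrt2$ at $\nu=0$:
$$\frac{\langle\mathcal L\rangle_\diamond}{\sqrt{\langle\mathcal L^2\rangle_\diamond}}\to\sqrt{\frac{\varepsilon+\omega}{2\varepsilon+\omega}}=\frac1{\sqrt2}\Big[1+\frac{\nu}{2\sqrt\varepsilon\,(\sqrt D+\sqrt\varepsilon)}+o(\nu)\Big].$$

## 8. Relation to the (2−D)-expansion

In terms of the upper critical dimension $d_c=D/\nu$, the result reads
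$$\frac\omega\varepsilon\simeq\frac{2}{\sqrt{d_c-d}\,\big(\sqrt{d_c}+\sqrt{d_c-d}\big)}.$$
It is the same for every integer $D$. For gradient elasticity continued in $D$, one has $d_c=2D/(2-D)$, and the formula becomes
$$\omega\simeq(2-D)\,\frac{\sqrt\varepsilon}{\sqrt2+\sqrt\varepsilon}\qquad(D\to2,\ \varepsilon\text{ fixed}).\tag{21}$$
This last step is the identification used in [8]. The theorem itself concerns (1) with integer $D$, not the analytically continued series.

Expanding (21) in $d/d_c$ gives terms of every order in $2-D$, each with its own power of $d$:
$$\omega\simeq\frac{2-D}2-\frac{d\,(2-D)^2}{32}-\frac{d^2(2-D)^3}{256}-\cdots .$$
The ansatz of [5], made at fixed $d$, gave $\omega\simeq0.305\,\varepsilon\,(2-D)^2$. It does not extend to fixed $\varepsilon$, where $\omega$ is of first order in $2-D$ and is not linear in $\varepsilon$.

The theorem has three limitations. It excludes the endpoints $\varepsilon\to0$ and $\varepsilon\to D$, and so does not describe the crossover to the $\varepsilon$-expansion. It determines the upper and lower decay exponents to within $o(\nu)$, without showing that they coincide exactly. Finally, the proof gives no useful error bound at moderate $d$.

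In summary, the correction-to-scaling exponent of the crumpled manifold has the closed form (2) in high embedding dimension, for all $0<\varepsilon<D$. It is fixed by how fast the direction to the impurity decorrelates along a piece of the manifold that barely avoids it.
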